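\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cv}{\mathbf{c}}

\title[Geography of varieties with ample cotangent bundle]{The geography of varieties with ample cotangent bundle in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

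\begin{document}

\begin{abstract}
Over any algebraically closed field of positive characteristic we determine exactly the Chern ratios of the smooth projective surfaces and threefolds with ample cotangent bundle. For threefolds, the pairs $(x,y)=(c_1c_2/c_1^3,\,c_3/c_1^3)$ are the rational points with $0<x<1$ and $\max\{0,2x-1\}<y<x^2$. In every dimension, we show that the Chern numbers of an arbitrary globally generated vector bundle are, up to scaling, a limit of Chern numbers of ample cotangent bundles of subvarieties of a fixed abelian variety. It follows that the Fulton--Lazarsfeld inequalities generate all the linear inequalities among the Chern numbers of varieties with ample cotangent bundle.
\end{abstract}

\maketitle

\section{Introduction}

In this article we solve the geography problem, for Chern ratios, of surfaces and threefolds with ample cotangent bundle over an algebraically closed field $k$ of characteristic $p>0$. The geography problem asks which Chern numbers occur in a given class of varieties. It goes back to Persson \cite{Per} for surfaces and to Hunt \cite{Hun} for threefolds. Over $\mathbb{C}$, Sommese \cite{Som} proved that every rational number in $[1/5,3]$ is the slope $c_1^2/c_2$ of a minimal surface of general type. In positive characteristic the bound $3$ fails, as shown by Szpiro \cite{Szp} and later by Easton \cite{Eas}, among others. The strongest existence result known to us is due to Urz\'ua \cite{Urz}: the slopes of \'etale simply connected minimal surfaces of general type are dense in $[2,\infty)$. In higher dimension, Du and Sun \cite{DS} proved that the Chern ratios are bounded when the canonical bundle is ample and globally generated, but we know of no description of the region they fill.

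When the cotangent bundle is ample, the Chern numbers satisfy the inequalities of Fulton and Lazarsfeld \cite{FL}, which hold for every ample bundle in every characteristic. Over $\mathbb{C}$ there are further inequalities, special to cotangent bundles. The main ones are the Miyaoka--Yau inequality \cite{Miy,Yau} and, for subvarieties of abelian varieties, the inequality $\chi(\omega_X)\geq 0$ of Green and Lazarsfeld \cite{GL}. One could expect the ampleness of $\Omega_X$, or an embedding in an abelian variety, to force some weaker form of them in characteristic $p$, perhaps with constants depending on $p$. We show that the two hypotheses together impose no such restriction.

We now state the results precisely. Ratios of Chern numbers are the same for $T_X$ and for $\Omega_X$, and we always compute with the latter. Our first result is a complete answer in dimensions two and three:

\begin{theorem}
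\label{A}
Let $k$ be an algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item There is a smooth projective surface over $k$ with ample cotangent bundle and $c_2/c_1^2=x$ if and only if $x$ is rational and $0<x<1$.
\item There is a smooth projective threefold over $k$ with ample cotangent bundle and $(c_1c_2/c_1^3,\,c_3/c_1^3)=(x,y)$ if and only if $x,y$ are rational and
\begin{equation}
\label{region}
0<x<1,\qquad \max\{0,\,2x-1\}<y<x^2 .
\end{equation}
\end{enumerate}
In both cases the variety can be found inside any prescribed abelian variety of dimension at least $8n+4$, where $n\in\{2,3\}$ is its dimension.
\end{theorem}

The region \eqref{region} is enclosed by an arc of parabola and the tangent lines at its endpoints. Over $\mathbb{C}$, Yau's inequality excludes the whole part with $x<3/8$.

Our second result holds in every dimension. It says that, as far as Chern numbers are concerned, every globally generated bundle can be approximated by cotangent bundles. Write $\Lambda_n$ for the space of polynomials in $\Q[c_1,\dots,c_n]$ that are homogeneous of weight $n$, where $c_j$ has weight $j$.

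\begin{theorem}
\label{B}
Let $n\geq 2$ and let $T$ be a smooth projective variety over $k$ of dimension at least $2n+1$. Let $V$ be a globally generated vector bundle on an $n$-dimensional projective variety $W$ over $k$. Then there are smooth $n$-dimensional subvarieties $X_i\subset T$ and positive numbers $d_i$ such that
$$\lim_{i\to\infty}\ \frac{1}{d_i}\int_{X_i}P(\Omega_{X_i})=\int_W P(V)\qquad\text{for every $P\in\Lambda_n$.}$$
If $T$ is an abelian variety of dimension at least $8n+4$, then the $X_i$ can be chosen with ample cotangent bundle.
\end{theorem}

The cotangent bundle of a smooth subvariety of an abelian variety is globally generated. Thus, up to scaling and closure, Theorem \ref{B} identifies the geography of such subvarieties with that of arbitrary globally generated bundles. It also gives a converse to the theorem of Fulton and Lazarsfeld in which only cotangent bundles are tested:

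\begin{corollary}
\label{C}
Let $n\geq 2$ and $P\in\Lambda_n\otimes\mathbb{R}$. The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $\int_XP(\Omega_X)\geq 0$ for every smooth projective $n$-fold $X$ over $k$ with ample cotangent bundle;
\item $P$ is a non-negative linear combination of Schur polynomials.
\end{enumerate}
\end{corollary}

For the two classical inequalities mentioned above, this means the following.

\smallskip
\textbf{1. The Miyaoka--Yau inequality:} Take for $V$ an ample and globally generated line bundle. We find that for every $p$, every $n\geq 2$ and every $\epsilon>0$ there is a smooth $n$-dimensional subvariety $X$ of an abelian variety, with ample cotangent bundle, such that $c_2(X)\cdot K_X^{n-2}<\epsilon K_X^n$.

\smallskip
\textbf{2. The Green--Lazarsfeld inequality:} Generic vanishing is known to fail in characteristic $p$, by Hacon--Kov\'acs \cite{HK} and Filipazzi \cite{Fil}. Nevertheless, Baudin \cite{Bau} proved that $\chi(\omega_X)\geq 0$ for weakly ordinary varieties of maximal Albanese dimension. He asked what happens without ordinarity, in particular for threefolds. For subvarieties of abelian varieties we show that the inequality holds in dimension $n$ exactly when $n\leq 3$. Indeed, for $n\geq 4$ it fails inside every abelian variety of dimension at least $2n+1$ (Corollary \ref{chi}). We do not treat arbitrary threefolds of maximal Albanese dimension.

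\smallskip
Finally, our construction controls the fundamental group, and this gives a version of Urz\'ua's density theorem with ample cotangent bundle, also in dimension three. (His surfaces can moreover be taken with $H^1(\OO_X)=0$, a condition that we do not consider.)

\begin{corollary}
\label{D}
The Chern ratios of the \'etale simply connected smooth projective surfaces, respectively threefolds, with ample cotangent bundle are dense in the interval $(0,1)$, respectively in the region \eqref{region}.
\end{corollary}

Our varieties are complete intersections in the total space of a vector bundle $Q$, and one of their equations is a Frobenius pullback of the tautological section. Their normal bundle therefore contains a Frobenius pullback of $Q$, whose Chern classes dominate all the other terms of the conormal sequence. When $Q$ is a line bundle, this equation defines the inseparable cyclic covers used by Ekedahl \cite{Eke} and Koll\'ar \cite{Kol}. The idea of changing Chern ratios by Frobenius is Szpiro's \cite{Szp}. To pass from approximate to exact ratios we use fibrations over a curve, on which the Chern numbers vary linearly, as Sommese does in \cite{Som}.

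The article is organized as follows. Section 2 fixes the notation and collects the known results that we use. In Section 3 we construct the complete intersections. In Section 4 we compute their Chern numbers and deduce Theorem \ref{B} and Corollary \ref{C}. Section 5 contains the proofs of Theorem \ref{A} and Corollary \ref{D}. In Section 6 we state two questions that remain open in dimension at least four.

\section{Preliminaries}

In this section we set up the notation and state the results that we take from the literature. We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, subvarieties are closed, and $\pi_1$ is the \'etale fundamental group. For a vector bundle $E$ we write $\PP(E)$ for the bundle of its one-dimensional quotients, and $E$ is ample if $\OO_{\PP(E)}(1)$ is. We use the same letter for a line bundle and its first Chern class, and we omit pullbacks by projections.

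\subsection{Chern vectors and Frobenius pullbacks}

\begin{definition}
Let $E$ be a vector bundle on an $n$-dimensional projective variety $W$. Its \emph{Chern vector} is the linear form $\cv(E)\in\Lambda_n^{\vee}$ given by $P\mapsto\int_WP(E)$.
\end{definition}

Every $P\in\Lambda_n$ can be rewritten as a polynomial of weight $n$ in the components $\ch_1,\dots,\ch_n$ of the Chern character. In particular, $P(E)$ does not involve the rank of $E$, and it makes sense for virtual bundles.

For $q=p^e$ we write $E^{[q]}$ for the pullback of $E$ by the $e$-th iterate of the absolute Frobenius. A local frame $(\epsilon_i)$ of $E$ gives a local frame $(\epsilon_i^{[q]})$ of $E^{[q]}$, and a section $z=\sum z_i\epsilon_i$ pulls back to $z^{[q]}=\sum z_i^q\epsilon_i^{[q]}$. If $E$ is globally generated then so is $E^{[q]}$. By the splitting principle,
\begin{equation}
\label{adams}
\ch_j\big(E^{[q]}\big)=q^j\ch_j(E).
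\end{equation}

\subsection{Ample vector bundles}

The Schur polynomials $s_\lambda=\det(c_{\lambda_i+j-i})$, indexed by the partitions $\lambda$ of $n$, form a basis of $\Lambda_n$. For $n=2$ they are $c_1^2-c_2$ and $c_2$. For $n=3$ they are
$$s_{(1,1,1)}=c_1^3-2c_1c_2+c_3,\qquad s_{(2,1)}=c_1c_2-c_3,\qquad s_{(3)}=c_3 .$$

\begin{theorem}[\cite{FL}, Theorem I]
\label{schur}
If $E$ is an ample bundle of rank $n$ on an $n$-dimensional projective variety $W$, then $\int_Ws_\lambda(E)>0$ for every partition $\lambda$ of $n$.
\end{theorem}

If $T$ is smooth with ample cotangent bundle and $X\subset T$ is a smooth subvariety, then $\Omega_X$ is ample, being a quotient of $\Omega_T|_X$. We will use two sources of such $T$. The first is a weak form of a theorem of Debarre \cite{Deb}. Since his result is stated over $\mathbb{C}$, we include the dimension count.

\begin{lemma}
\label{debarre}
Let $t\geq1$. An abelian variety $A$ of dimension $g\geq 4t$ contains a smooth $t$-dimensional subvariety with ample cotangent bundle.
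\end{lemma}

\begin{proof}
Let $M$ be very ample and let $T$ be the intersection of $g-t$ general members of $|M^{3}|$. By Bertini's theorem, $T$ is a smooth variety of dimension $t$. Two distinct points of $A$ and a line in $\operatorname{Lie}A$ determine a subscheme of length four, made of the two corresponding tangent directions. These subschemes form a family of dimension $3g-1$, and each of them imposes four independent conditions on $|M^3|$. As $4(g-t)>3g-1$, none of them lies in $T$. Hence the Gauss map $\PP(\Omega_T)\to\PP(H^0(\Omega_A))$ is injective, and so finite. The line bundle $\OO_{\PP(\Omega_T)}(1)$ is the pullback of $\OO(1)$, and is therefore ample.
\end{proof}

The second source is needed only for Corollary \ref{D}.

\begin{theorem}[\cite{Xie}]
\label{xie}
The intersection of $t$ general hypersurfaces of sufficiently large degree in $\PP^{2t}_k$ has ample cotangent bundle.
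\end{theorem}

\subsection{The Hodge index and Lefschetz theorems}

\begin{theorem}[\cite{SGA6}, Expos\'e XIII, \S7]
\label{hodge}
Let $\zeta$ be an ample class on a smooth projective variety of dimension $d\geq2$. On real divisor classes modulo numerical equivalence, the form $(D,D')\mapsto D\cdot D'\cdot\zeta^{d-2}$ is non-degenerate and has exactly one positive eigenvalue.
\end{theorem}

\begin{theorem}[\cite{SGA2}, Expos\'e XII, 3.5 and Expos\'e X, 3.4]
\label{lefschetz}
Let $Y$ be a connected projective scheme of pure dimension at least $3$ which is a local complete intersection, and let $D$ be an ample effective Cartier divisor on $Y$. Then $D$ is connected and $\pi_1(D)\to\pi_1(Y)$ is an isomorphism.
\end{theorem}

\section{Inseparable complete intersections}

In this section we construct the varieties used in the rest of the article. Let $W$ and $T$ be smooth projective varieties with
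$$\dim W=n\geq2,\qquad \dim T=t\geq 2n+1,$$
and put $Z=W\times T$. We fix the following data:
\begin{enumerate}[label=\roman*)]
\item a vector bundle $Q$ of rank $n$ on $Z$, such that $Q\otimes M^{-1}$ is globally generated for some very ample line bundle $M$;
\item a very ample line bundle $H$ on $Z$, such that $Q^{\vee}\otimes H$ is globally generated;
\item a power $m>1$ of $p$.
\end{enumerate}
It will be essential that the condition on $H$ does not involve $m$.

\begin{theorem}
\label{construction}
There is a smooth projective variety $X$ of dimension $n$ and a finite morphism $\varphi:X\to Z$ such that:
\begin{enumerate}[label=\alph*)]
\item the composition $X\to Z\to T$ is a closed immersion;
\item $\varphi$ induces an isomorphism $\pi_1(X)\simeq\pi_1(Z)$;
\item $\varphi_{\ast}[X]=m^n\,H^t\cap[Z]$;
\item in the Grothendieck group of $X$ we have
$$[\Omega_X]=\varphi^{\ast}\Big([\Omega_Z]+[Q^{\vee}]-[(Q^{\vee})^{[m]}]-t\,[H^{-1}]\Big).$$
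\end{enumerate}
\end{theorem}

Let $\pi:G=\operatorname{Spec}\operatorname{Sym}Q^{\vee}\to Z$ be the total space of $Q$. It is smooth of dimension $2n+t$, and it carries a tautological section $z$ of $\pi^{\ast}Q$. Consider the space
$$U=H^0(Z,H)\oplus H^0(Z,Q^{\vee}\otimes H)\subset H^0(G,\pi^{\ast}H)$$
of the sections of degree at most one along the fibers, and the affine space
$$S=H^0\big(Z,Q^{[m]}\big)\times U^{t}.$$
For $s=(f,g_1,\dots,g_t)\in S$ we define closed subschemes $X_s\subset Y_f\subset G$ by
$$Y_f=\big\{z^{[m]}=\pi^{\ast}f\big\},\qquad X_s=Y_f\cap\{g_1=\dots=g_t=0\}.$$
In a local frame of $Q$, the equations of $Y_f$ are
\begin{equation}
\label{local}
z_1^m=f_1,\quad\dots,\quad z_n^m=f_n ,
\end{equation}
where the $f_i$ are functions on $Z$. Hence $Y_f\to Z$ is finite, flat of degree $m^n$, and radicial. In particular, $Y_f$ and $X_s$ are projective. The scheme $Y_f$ may be singular, but we will see that $X_s$ has the required properties for general $s$. This rests on the following count of conditions.

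\begin{lemma}
\label{conditions}
\begin{enumerate}[label=\alph*)]
\item For every closed point $x\in G$, the restriction maps
$$U\to\pi^{\ast}H\otimes\OO_G/\mathfrak{m}_x^2\qquad\text{and}\qquad H^0\big(Q^{[m]}\big)\to Q^{[m]}\otimes\OO_Z/\mathfrak{m}_{\pi(x)}^2$$
are surjective.
\item Let $\xi\subset G$ be a subscheme of length two, and put $S_\xi=\{s\in S:\xi\subset X_s\}$. If $\xi$ is not contained in a fiber of $\pi$, then $S_\xi$ has codimension $2n+2t$. If $\xi$ is non-reduced and contained in a fiber, then $S_\xi$ has codimension $n+2t$. If $\xi$ is reduced and contained in a fiber, then $S_\xi$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the Lemma:]
The bundle $Q^{[m]}$ is a quotient of a direct sum of copies of the very ample line bundle $M^m$. Hence its global sections surject onto its restriction to any subscheme of $Z$ of length two.

We claim that $U\to H^0(\xi,\pi^{\ast}H|_\xi)$ is surjective for every $\xi\subset G$ of length two. If $\xi$ is not contained in a fiber, then $\pi$ embeds it in $Z$, and the summand $H^0(H)$ already surjects. If $\xi$ is contained in a fiber, we use that $H$ and $Q^{\vee}\otimes H$ are globally generated. This implies that the restriction of $U$ to the fiber consists of all the polynomials of degree at most one, and these surject onto $\OO_\xi$.

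Every linear form on $\OO/\mathfrak{m}^2$ factors through the ring of some subscheme of length two, so a) follows from the two previous paragraphs.

For b), the vanishing of $g_1,\dots,g_t$ on $\xi$ amounts in every case to $2t$ independent linear conditions. If $\pi$ embeds $\xi$ in $Z$, then the inclusion $\xi\subset Y_f$ prescribes the restriction of $f$ to $\pi(\xi)$, which gives $2n$ independent affine conditions. If $\xi$ is a tangent direction to a fiber at a point $x$, then the functions $z_i^m$ and $f_i$ in \eqref{local} are constant on $\xi$. So $\xi\subset Y_f$ if and only if $x\in Y_f$, which gives $n$ conditions. Lastly, $Y_f$ has only one point in each fiber of $\pi$.
\end{proof}

\begin{proof}[Proof of the Theorem:]
We take $X=X_s$ for general $s\in S$, and $\varphi=\pi|_X$.

We first show that $X$ is smooth of dimension $n$ at each of its points. Fix $x\in G$ and local frames of $Q$ and $H$ near $\pi(x)$. By Lemma \ref{conditions} a), the set $S_x=\{s:x\in X_s\}$ is an affine subspace of codimension $n+t$, and the affine map
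$$S_x\to\operatorname{Hom}(T_{\pi(x)}Z,k^n)\times\operatorname{Hom}(T_xG,k^t),\qquad s\mapsto(df,dg),$$
is surjective. Since $d(z_i^m)=0$, the differential at $x$ of the $n+t$ equations of $X_s$ is $(-df\circ d\pi,\,dg)$. It can fail to be surjective in two ways. The first is that $df$ is not surjective. As $\dim Z=n+t$, this happens in codimension $t+1$. The second is that $df$ is surjective, but the restriction of $dg$ to the $(n+t)$-dimensional space $\ker(df\circ d\pi)$ is not. This happens in codimension $n+1$. Therefore the pairs $(x,s)$ with $x\in X_s$ at which the differential is not surjective form a set of dimension at most
$$(2n+t)+\dim S-(n+t)-(n+1)=\dim S-1 .$$
This set does not dominate $S$, which proves the assertion.

Next we prove a). The morphism $G\to T$ is smooth, with fibers of dimension $2n$. So the subschemes of length two contained in its fibers form a family of dimension $t+4n$. Among them, the tangent directions to the fibers of $\pi$ form a family of dimension $(2n+t)+(n-1)$. Since $t\geq 2n+1$, we have
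$$t+4n<2n+2t\qquad\text{and}\qquad 3n+t-1<n+2t .$$
By Lemma \ref{conditions} b), a general $X_s$ contains none of these subschemes. Thus the proper morphism $X\to T$ is injective on closed points and on tangent vectors, and so it is a closed immersion.

Now put $Y_j=Y_f\cap\{g_1=\dots=g_j=0\}$ for $0\leq j\leq t$. The line bundle $\pi^{\ast}H$ is ample on $Y_f$, so all the $Y_j$ are non-empty. Every component of $Y_j$ has dimension at least $n+t-j$. A component of larger dimension would meet the remaining $t-j$ ample divisors in dimension greater than $n$, which is impossible because $Y_t=X$. Hence $Y_j$ is a local complete intersection of pure dimension $n+t-j$. In particular it is Cohen--Macaulay, and $Y_{j+1}$ is an ample effective Cartier divisor on it.

The morphism $Y_0\to Z$ is finite, radicial and surjective. So $Y_0$ is connected and $\pi_1(Y_0)\simeq\pi_1(Z)$ by \cite[Expos\'e IX, 4.10]{SGA1}. For $j<t$ we have $\dim Y_j\geq n+1\geq 3$, and we can apply Theorem \ref{lefschetz} at each step. We conclude that $X$ is connected, hence a variety, and that b) holds.

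Part c) follows from the projection formula, since $[X]=(\pi^{\ast}H)^t\cap[Y_0]$ and $Y_0\to Z$ is flat of degree $m^n$. Finally, the normal bundle of $X$ in $G$ is $\varphi^{\ast}(Q^{[m]}\oplus H^{\oplus t})$, and $[\Omega_G]=\pi^{\ast}([\Omega_Z]+[Q^{\vee}])$. The conormal sequence gives d).
\end{proof}

\section{Asymptotic Chern numbers}

In this section we choose the data of Theorem \ref{construction} in terms of a globally generated bundle on $W$, and we prove Theorem \ref{B}. In Section 5 we will need to know that the error terms are given by universal formulas, so we include this in the statement.

Fix $n\geq2$, a smooth projective variety $T$ of dimension $t\geq 2n+1$, and a very ample line bundle $B$ on $T$. Let
$$R=\Q[v_1,\dots,v_n,w_1,\dots,w_n,l]$$
be the graded ring in which $v_j$ and $w_j$ have weight $j$, and $l$ has weight one. For $P\in\Lambda_n$ we denote by $P(v)\in R$ the result of writing $P$ in terms of $\ch_1,\dots,\ch_n$ and replacing each $\ch_j$ by $v_j$.

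\begin{theorem}
\label{universal}
For every power $q>1$ of $p$ there is a linear map $P\mapsto P_q$ from $\Lambda_n$ to the part of weight $n$ of $R$, with the following properties.
\begin{enumerate}
\item $P_q$ converges to $P(v)$ as $q\to\infty$.
\item Let $W$ be a smooth projective $n$-fold, $V$ a globally generated bundle on $W$, and $L$ a very ample line bundle on $W$. Then there is a smooth $n$-dimensional subvariety $X_q\subset T$ with $\pi_1(X_q)\simeq\pi_1(W\times T)$ such that, for all $P\in\Lambda_n$,
$$\int_{X_q}P(\Omega_{X_q})=q^{5n+2t}\,(B^t)\int_WP_q\big(\ch(V),\ch(\Omega_W),L\big).$$
Here we substitute $v_j=\ch_j(V)$, $w_j=\ch_j(\Omega_W)$ and $l=L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W,V,L$ be as in (2), and let $r$ be the rank of $V$. The $r\times(r+n)$ matrices of rank less than $r$ have codimension $n+1$, so $r+n$ general sections generate $V$. We get an exact sequence
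$$0\to K\to\OO_W^{\oplus(r+n)}\to V\to0,$$
where $K$ has rank $n$, the dual $K^{\vee}$ is globally generated, and $\ch_j(K)=-\ch_j(V)$ for $j\geq1$. On $Z=W\times T$ we take
$$Q=(K^{\vee})^{[q]}\otimes L\otimes B,\qquad H=\det Q\otimes B^{q^2},\qquad m=q^2 .$$
Condition i) of Section 3 holds with $M=L\otimes B$. The line bundle $H$ is the product of $M^n$ and a globally generated line bundle, so it is very ample. Moreover $Q^{\vee}\otimes H\simeq\bigwedge^{n-1}Q\otimes B^{q^2}$ is globally generated. Hence condition ii) holds as well.

Let $X_q\subset T$ be the variety given by Theorem \ref{construction}. Parts c) and d) of that theorem give
\begin{equation}
\label{push}
\int_{X_q}P(\Omega_{X_q})=q^{2n}\int_ZH^t\cdot P(E_q),
\end{equation}
where $E_q=[\Omega_Z]+[Q^{\vee}]-[(Q^{\vee})^{[q^2]}]-t[H^{-1}]$. By \eqref{adams}, the classes $H$ and $\ch_j(E_q)$, for $1\leq j\leq n$, are obtained by the substitution in (2) from the following elements of $R\otimes\operatorname{CH}^{\ast}(T)$:
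\begin{align*}
\eta&=qv_1+nl+(q^2+n)B,\\
e_j&=(q^{2j}-1)\left(\sum_{i=1}^{j}q^iv_i\frac{(-l-B)^{j-i}}{(j-i)!}-n\frac{(-l-B)^j}{j!}\right)+w_j+\ch_j(\Omega_T)-t\frac{(-\eta)^j}{j!}.
\end{align*}
These elements do not depend on $W$, $V$ or $L$. We define
$$P_q=\frac{1}{q^{3n+2t}\,(B^t)}\int_T\eta^t\cdot P(e)\ \in R,$$
where $P(e)$ is $P(v)$ with $e_j$ in place of $v_j$. It is homogeneous of weight $n$, and (2) is a restatement of \eqref{push}.

To prove (1), regard $\eta$ and $e_j$ as polynomials in $q$. We have
$$\eta=q^2B+O(q),\qquad e_j=q^{3j}v_j+O(q^{3j-1}).$$
Consequently $q^{-3n-2t}\,\eta^tP(e)$ converges to $B^tP(v)$, and $P_q$ converges to $P(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}:]
By de Jong's theorem \cite[Theorem 4.1]{dJ} there is a surjective, generically finite morphism to $W$ from a smooth projective variety. Pulling back multiplies $\cv(V)$ by the degree of this morphism, so we may assume that $W$ is smooth. The first assertion then follows from Theorem \ref{universal}, with $q=p^i$ and $d_i=q^{5n+2t}(B^t)$. For the second, we apply the first to a smooth $(2n+1)$-dimensional subvariety of the abelian variety with ample cotangent bundle, which exists by Lemma \ref{debarre}.
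\end{proof}

\begin{proof}[Proof of Corollary \ref{C}:]
That b) implies a) is Theorem \ref{schur}. Conversely, assume a) and write $P=\sum a_\lambda s_\lambda$. Let $V$ be the universal quotient bundle on the Grassmannian of $n$-dimensional quotients of $k^{2n}$. By Giambelli's formula and the duality of Schubert classes \cite[\S14.7]{Ful}, for each partition $\mu$ of $n$ there is an $n$-dimensional Schubert variety $W_\mu$ with $\int_{W_\mu}s_\lambda(V)=\delta_{\lambda\mu}$. By Theorem \ref{B} and a), the coefficient $a_\mu=\int_{W_\mu}P(V)$ is a limit of non-negative numbers.
\end{proof}

For the Todd polynomial we obtain the following:

\begin{corollary}
\label{chi}
A smooth subvariety $X$ of an abelian variety with $\dim X\leq3$ satisfies $\chi(\omega_X)\geq0$. For $n\geq4$, every abelian variety over $k$ of dimension at least $2n+1$ contains a smooth $n$-dimensional subvariety $X$ with $\chi(\omega_X)<0$.
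\end{corollary}

\begin{proof}
By Serre duality and Riemann--Roch, $\chi(\omega_X)=\int_X\operatorname{td}_n(\Omega_X)$, where $n=\dim X$. The first three Todd polynomials are $c_1/2$, $(c_1^2+c_2)/12$ and $c_1c_2/24$. They are non-negative on the globally generated bundle $\Omega_X$ (see \cite[Example 12.1.7]{Ful}).

For $n\geq4$, let $W=\PP^4\times(\PP^1)^{n-4}$ and let $V$ be the direct sum of the hyperplane bundles of the factors. Since
$$\frac{h}{1-e^{-h}}=1+\frac h2+\frac{h^2}{12}-\frac{h^4}{720}+\cdots,$$
we have $\int_W\operatorname{td}_n(V)=-1/(720\cdot2^{n-4})<0$. Now apply Theorem \ref{B}.
\end{proof}

\section{Surfaces and threefolds}

In this section we prove Theorem \ref{A}, so we assume that $n\in\{2,3\}$. We use the Schur numbers as coordinates on $\Lambda_n^{\vee}$, and write
\begin{align*}
(\sigma_1,\sigma_2)&=(c_1^2-c_2,\ c_2)&&\text{if $n=2$,}\\
(\sigma_1,\sigma_2,\sigma_3)&=(c_1^3-2c_1c_2+c_3,\ c_1c_2-c_3,\ c_3)&&\text{if $n=3$.}
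\end{align*}
Consider the cones
$$\mathcal{C}_2=\Q_{>0}^2,\qquad\mathcal{C}_3=\{\sigma\in\Q_{>0}^3:\ \sigma_2^2>\sigma_1\sigma_3\}.$$
The number $c_1^n$ is positive on $\mathcal{C}_n$, since it equals $\sigma_1+\sigma_2$ or $\sigma_1+2\sigma_2+\sigma_3$. Normalize it to be $1$. For $n=2$ we get $\sigma=(1-x,x)$. For $n=3$ we get
$$\sigma=(1-2x+y,\ x-y,\ y),\qquad\sigma_2^2-\sigma_1\sigma_3=x^2-y .$$
It follows that the rays of $\mathcal{C}_n$ correspond exactly to the ratios listed in Theorem \ref{A}. We start by showing that no other ratio occurs.

\begin{prop}
\label{necessary}
If $X$ is a smooth projective variety of dimension $n\in\{2,3\}$ with ample cotangent bundle, then $\cv(\Omega_X)\in\mathcal{C}_n$.
\end{prop}

\begin{proof}
The Schur numbers are positive by Theorem \ref{schur}, which settles the case $n=2$. Let $n=3$. On the fivefold $\PP(\Omega_X)$ consider the ample class $\zeta=\OO(1)$ and the pullback $\kappa$ of $K_X$. We have
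$$\zeta^5=c_1^3-2c_1c_2+c_3,\qquad\zeta^4\kappa=c_1^3-c_1c_2,\qquad\zeta^3\kappa^2=c_1^3 .$$
The class $\kappa$ is numerically non-zero and it is trivial on the fibers, so it is not proportional to $\zeta$. By Theorem \ref{hodge},
$$0<(\zeta^4\kappa)^2-(\zeta^5)(\zeta^3\kappa^2)=(c_1c_2)^2-c_1^3\cdot c_3=\sigma_2^2-\sigma_1\sigma_3 .\qedhere$$
\end{proof}

The converse holds inside any ambient variety of large enough dimension:

\begin{theorem}
\label{exact}
Let $n\in\{2,3\}$ and let $T$ be a smooth projective variety of dimension at least $2n+1$. For every $\sigma\in\mathcal{C}_n$ there is a smooth $n$-dimensional subvariety $X\subset T$ such that $\cv(\Omega_X)$ is a positive multiple of $\sigma$.
\end{theorem}

To prove it we need globally generated bundles that realize the rays of $\mathcal{C}_n$ and depend linearly on some parameters. Chern vectors of globally generated bundles correspond, up to scaling, to classes of subvarieties of Grassmannians. In dimensions two and three these classes, and the log-concavity condition that appears in $\mathcal{C}_3$, were studied by Coskun and Ross \cite{CR}. The bundles $V'$ below come from cones in Grassmannians, in the spirit of their work, but we verify directly everything we need.

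Let $C$ be a smooth projective curve of genus at most one, and put $\Sigma=C\times\PP^{n-2}$. Let $o$ be the class of a fiber of $\Sigma\to C$. Let $\ell$ be the hyperplane class of $\PP^{n-2}$, which is zero if $n=2$. Fix positive integers $a,b$. For $u=(u_1,u_2,u_3)\in\Z_{\geq3}^3$ consider the line bundles on $\Sigma$ with classes
$$\alpha=u_1o+a\ell,\qquad\beta=u_2o+b\ell,\qquad\gamma=u_3o .$$
The first two are very ample and the third is globally generated. Let
$$W_u=\PP\big((\alpha\otimes\beta)\oplus\OO_\Sigma\big),$$
a smooth $n$-fold, and let $\OO(h)$ be its tautological quotient. The tautological subbundle is $\alpha\otimes\beta\otimes\OO(-h)$, and thus
\begin{equation}
\label{relation}
h^2=h(\alpha+\beta).
\end{equation}
Twisting this subbundle by $\beta^{-1}$ and using that $\beta$ is globally generated, we get inclusions of subbundles
$$\alpha\otimes\OO(-h)\ \subset\ \alpha\oplus\beta^{-1}\ \subset\ \alpha\oplus\big(H^0(\beta)^{\vee}\otimes\OO_{W_u}\big).$$
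Let $V'$ be the quotient of the third bundle by the first, and put
$$V_u=V'\oplus\gamma,\qquad L_u=\OO(h)\otimes\alpha .$$
The bundle $V_u$ is globally generated. Since $(\alpha\otimes\beta)\oplus\OO_\Sigma$ is globally generated, $W_u$ embeds in some $\Sigma\times\PP^N$ in such a way that $\OO(h)$ is the restriction of $\OO_{\PP^N}(1)$. Hence $L_u$ is very ample.

\begin{lemma}
\label{model}
\begin{enumerate}[label=\alph*)]
\item For fixed $a,b$, the integral over $W_u$ of any monomial of degree $n$ in $h,\alpha,\beta,\gamma,\ell$ is a homogeneous linear function of $u$.
\item For fixed $a,b$, the map $u\mapsto\cv(V_u)$ is the restriction of a surjective linear map $\Psi:\Q^3\to\Lambda_n^{\vee}$.
\item Given $\sigma\in\mathcal{C}_n$, one can choose $a,b$ so that $\sigma\in\Psi(\Q_{>0}^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the Lemma:]
a) Write the monomial as $h^i\mu$, where $\mu$ does not involve $h$. If $i=0$ the integral vanishes. If $i\geq1$ then, by \eqref{relation}, it equals $\int_\Sigma(\alpha+\beta)^{i-1}\mu$. This is the coefficient of $o\,\ell^{n-2}$ in a product of classes taken from $\alpha+\beta,\alpha,\beta,\gamma,\ell$. In each of these classes the coefficient of $o$ is a linear form in $u$, and the coefficient of $\ell$ does not depend on $u$. The assertion follows.

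b) By \eqref{relation} we have $h(\alpha-h)=-h\beta$, and so
$$c(V')=\frac{1+\alpha}{1+\alpha-h}=1+\frac{h}{1+\alpha-h}=1+\frac{h}{1-\beta}.$$
Therefore
$$c_1(V_u)=h+\gamma,\qquad c_2(V_u)=h(\beta+\gamma),\qquad c_3(V_u)=h\beta(\beta+\gamma).$$
For $n=2$ this gives
\begin{equation}
\label{psi2}
\Psi(u)=(u_1+u_3,\ u_2+u_3),
\end{equation}
which is surjective. For $n=3$, in terms of intersection numbers on $\Sigma$, we get
$$c_1^3=(\alpha+\beta)(\alpha+\beta+3\gamma),\qquad c_1c_2=(\alpha+\beta)(\beta+\gamma)+\beta\gamma,\qquad c_3=\beta^2+\beta\gamma .$$
The Schur numbers are then $\alpha^2+\alpha\gamma$, $\ \alpha\beta+(\alpha+\beta)\gamma$ and $\beta^2+\beta\gamma$. That is,
$$\Psi(u)=\big(2au_1+au_3,\ \ bu_1+au_2+(a+b)u_3,\ \ 2bu_2+bu_3\big).$$
Given $\sigma\in\Q^3$, put $\delta(\rho)=2\sigma_2-\rho\sigma_1-\rho^{-1}\sigma_3$ for $\rho>0$. The equation $\Psi(u)=\sigma$ has the solution
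\begin{equation}
\label{inverse}
u_3=\frac{\delta(b/a)}{a+b},\qquad u_1=\frac{\sigma_1-au_3}{2a},\qquad u_2=\frac{\sigma_3-bu_3}{2b},
\end{equation}
so $\Psi$ is surjective in this case too.

c) For $n=2$, take $u_3>0$ small in \eqref{psi2}. For $n=3$, the maximum of $\delta$ is $2(\sigma_2-\sqrt{\sigma_1\sigma_3})$, which is positive because $\sigma\in\mathcal{C}_3$. On the other hand, $\delta(\rho)\to-\infty$ as $\rho\to\infty$. By continuity there is a positive rational number $b/a$ with
$$0<\delta(b/a)<\min\{\sigma_1,\sigma_3\}.$$
For this choice the three numbers in \eqref{inverse} are positive.
\end{proof}

\begin{proof}[Proof of the Theorem:]
We take $C$ to be an elliptic curve. By Lemma \ref{model} c), we can fix $a,b$ and $u^0\in\Q_{>0}^3$ with $\Psi(u^0)=\sigma$. Fix also a very ample line bundle $B$ on $T$. With the polynomials $P_q$ of Theorem \ref{universal}, define $\Psi_q(u)\in\Lambda_n^{\vee}$ for $u\in\Z^3_{\geq3}$ by
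$$\Psi_q(u):\ P\longmapsto\int_{W_u}P_q\big(\ch(V_u),\ch(\Omega_{W_u}),L_u\big).$$

We claim that $\Psi_q$ is the restriction of a linear map $\Q^3\to\Lambda_n^{\vee}$. Since $\Omega_C$ is trivial, we have
$$c(\Omega_{W_u})=(1-2\ell)(1+\alpha+\beta-2h).$$
Together with the formulas for $c(V_u)$ and $L_u$, this shows that the integrand is a polynomial of degree $n$ in $h,\alpha,\beta,\gamma,\ell$, whose coefficients are rational and do not depend on $u$. The claim now follows from Lemma \ref{model} a).

By Theorem \ref{universal} (1), the linear maps $\Psi_q$ converge to $\Psi$ on $\Z^3_{\geq3}$. This set spans $\Q^3$, so they converge as linear maps. Let $\iota:\Lambda_n^{\vee}\to\Q^3$ be a linear right inverse of $\Psi$. Then $\Psi_q\iota$ converges to the identity, and for large $q$ we may define
$$u^{(q)}=u^0+\iota\,(\Psi_q\iota)^{-1}\big(\sigma-\Psi_q(u^0)\big)\in\Q^3 .$$
It satisfies $\Psi_q(u^{(q)})=\sigma$, and it converges to $u^0$. Fix $q$ so large that the coordinates of $u^{(q)}$ are positive. Then choose a positive integer $N$ such that $u=Nu^{(q)}$ lies in $\Z_{\geq3}^3$. Theorem \ref{universal} (2), applied to $(W_u,V_u,L_u)$ and to this same $q$, gives a smooth subvariety $X\subset T$ with
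$$\cv(\Omega_X)=q^{5n+2t}(B^t)\,\Psi_q(u)=Nq^{5n+2t}(B^t)\,\sigma .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}:]
The conditions are necessary by Proposition \ref{necessary}. Conversely, let $A$ be an abelian variety of dimension at least $8n+4$. By Lemma \ref{debarre} it contains a smooth subvariety $T$ of dimension $2n+1$ with ample cotangent bundle. The subvarieties of $T$ given by Theorem \ref{exact} have ample cotangent bundle and realize every ray of $\mathcal{C}_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}:]
This time we take $C=\PP^1$. Then $W_u$ is a $\PP^1$-bundle over $(\PP^1)^{n-1}$, and it is simply connected. By Lemma \ref{model}, every ray of $\mathcal{C}_n$ contains $\cv(V_u)$ for some $a,b$ and $u\in\Z^3_{\geq3}$. Let $T$ be a smooth complete intersection of dimension $2n+1$ as in Theorem \ref{xie}. It is simply connected by Theorem \ref{lefschetz}. The subvarieties $X_q\subset T$ that Theorem \ref{universal} attaches to $(W_u,V_u,L_u)$ are therefore simply connected and have ample cotangent bundle. Their Chern ratios converge to those of $V_u$.
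\end{proof}

\section{Further questions}

\textbf{1.} For $n\geq4$, Theorem \ref{B} describes the Chern ratios only up to closure. The exact statement for $n\leq3$ relies on the explicit bundles of Lemma \ref{model}, and we have no substitute for them in higher dimension.

\begin{question}
Let $V$ be an ample and globally generated bundle of rank $n\geq4$ on a projective $n$-fold over $k$. Is $\cv(V)$ proportional to $\cv(\Omega_X)$ for some smooth projective $n$-fold $X$ with ample cotangent bundle?
\end{question}

\textbf{2.} Global generation is used in Theorem \ref{universal} to produce the bundle $Q$. By Corollary \ref{C}, no linear inequality distinguishes ample cotangent bundles from arbitrary ample bundles of the same rank. For $n\geq4$ we do not know whether a non-linear inequality does.

\begin{question}
Does Theorem \ref{B} remain true if $V$ is only assumed to be nef?
\end{question}

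\end{document}
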